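# Gauge equivalence at finite energy, global solutions and blow-up for the Tolkynay equation and related long wave–short wave systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gauge transformation is known to take smooth solutions of several long wave–short wave (LS) models to solutions of the Tolkynay spin equation. We turn this relation into an equivalence of Cauchy problems at finite energy. The spin matrix has any size and is self-adjoint for a Hermitian form that is definite on each of its eigenspaces. For all signs of the form, weak solutions with uniformly locally finite energy are unique. If the signs do not alternate, the spin equation is globally well-posed in $H^1$ and its LS counterpart in $L^2$, for data of any size, on the line and in the periodic case. The gauge transformation is then a homeomorphism that conjugates the two flows. If the signs alternate, arbitrarily small Schwartz data blow up in an arbitrarily short time. We also treat any number of eigenvalues, and we obtain global well-posedness in $L^2\times L^2$ for the Yajima–Oikawa–Newell equation with $\alpha<0$.

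## 1 Introduction

Several integrable models describe the resonance of a short wave of complex envelope $q$ with a long wave of real amplitude $v$. The Yajima–Oikawa–Newell equation (YONE) [2],

$$iq_t+q_{xx}+(i\alpha v_x+\alpha^2v^2-\beta v-2\alpha|q|^2)q=0,\qquad v_t=2(|q|^2)_x, \tag{1}$$

contains the Yajima–Oikawa equation [3] for $\alpha=0$ and the Newell equation [4] for $\beta=0$.

The nonlinear Schrödinger equation (NLSE) is gauge equivalent to the Heisenberg ferromagnet equation (HFE) [5, 6]. In the same spirit, Myrzakulova, Nugmanova, Yesmakhanova, Serikbayev and Myrzakulov [1] showed that a gauge transformation takes solutions of (1) to solutions of the Tolkynay equation (TE)

$$iR_t+[R^2,R_x]_x=0,\qquad R^3=R. \tag{2}$$

Their computation starts from a given smooth solution. It leaves open whether either equation has a solution for prescribed data, and whether that solution is unique.

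The closest general results concern rapidly decreasing potentials. For compact groups, Terng and Uhlenbeck [7] and Terng and Thorbergsson [8] gave a bijection between Schwartz potentials and curves on adjoint orbits. The Hermitian case of equation (3) below, with simple eigenvalues, appears in [8]. Yanovski and Valchev [10] studied the gauge transformation for a $\mathbb Z_2$-reduction introduced in [9]. Inverse scattering [11, 12] also requires decay. Wang and Yang [13] applied it to solitonless Schwartz solutions of the Newell equation, and Caso-Huerta [14] studied the Hamiltonian structure of the YONE. For the HFE at finite energy see [15]. We have not found a well-posedness theorem in Sobolev spaces for (1) with $\alpha\ne0$ or for (2). Both equations couple dispersive and non-dispersive fields through derivatives.

Our aim is to prove the gauge equivalence at the level of the Cauchy problem. Let the eigenspaces of $R$ for the eigenvalues $1,0,-1$ have arbitrary nonzero dimensions. Let $R$ be self-adjoint for a Hermitian form that is definite on them, with signs $\epsilon_1,\epsilon_2,\epsilon_3$. We prove the following.

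- For all signs, weak solutions of the TE are unique, with no decay assumption (Theorem 1).
- Unless $\epsilon_1=\epsilon_3=-\epsilon_2$, the TE is globally well-posed in the energy space and its LS counterpart is globally well-posed in $L^2$. The gauge transformation is a homeomorphism conjugating the flows (Theorem 2), and all higher Sobolev norms of integer order stay bounded (Theorem 3).
- If $\epsilon_1=\epsilon_3=-\epsilon_2$, even local well-posedness on the line fails, because small data blow up arbitrarily fast (Theorem 4).

We use several known ideas. The block diagonalization in Section 4 is a form of the large-$\lambda$ construction of Beals and Coifman [11]. The approximation by flows built from the resolvent is due to Killip and Vişan [16]. Uniqueness through the time evolution of Weyl solutions appears in [17, 18], and our use of the Phragmén–Lindelöf theorem follows Bennewitz's proof of the Borg–Marchenko theorem [19]. The singular solutions come from Zakharov–Shabat dressing [20], and they parallel the explosive case of the three-wave interaction [21]. The main new step is the estimate (16), which holds for weak solutions uniformly in the spectral parameter.

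Sections 2 and 3 present the two equations and their Lax representations (LR). Section 4 treats the linear problem and Section 5 uniqueness. The gauge equivalence is proved in Section 6, higher regularity in Section 7, and blow-up in Section 8. Section 9 returns to the YONE, and Section 10 concludes.

## 2 The Tolkynay equation and its generalization

Let $\mathbb C^N=E_1\oplus\dots\oplus E_n$, $n\ge2$, be a splitting into nonzero coordinate blocks with projections $P_j$. Fix real numbers $a_1>\dots>a_n$, real numbers $b_j$ and signs $\epsilon_j$. Put

$$J=\sum a_jP_j,\qquad K=\sum b_jP_j,\qquad H=\sum\epsilon_jP_j,\qquad \omega_{jk}=\frac{b_j-b_k}{(a_j-a_k)^2}.$$

For a matrix $X$ with blocks $X_{jk}$, we write $X^d$ and $X^o$ for its block-diagonal and off-diagonal parts, $|X|$ for its Hilbert–Schmidt norm, and $X^\dagger=HX^*H$. We write $\widehat X$ for the off-diagonal matrix with blocks $X_{jk}/(a_j-a_k)$, so that $[J,\widehat X]=X^o$. Let

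$$G=\{g:g^\dagger g=I\},\qquad \mathcal O=\{g^{-1}Jg:g\in G\},\qquad \mathfrak m=\{Q:Q^\dagger=-Q,\ Q^d=0\}.$$

The stabilizer $G_0$ of $J$ in $G$ consists of the block-diagonal unitary matrices. Hence $|X|_R=|gXg^{-1}|$ is a well-defined norm at $R=g^{-1}Jg$. For $H=I$ it equals $|X|$.

The spectral projections $P_j(R)$ of $R\in\mathcal O$ are polynomials in $R$. We study the spin equation

$$iR_t=W_x,\qquad W=\sum_{j\ne k}\omega_{jk}P_j(R)R_xP_k(R). \tag{3}$$

For $n=3$, $(a_1,a_2,a_3)=(1,0,-1)$ and $K=-J^2$, we have $\omega_{jk}=a_k^2-a_j^2$. Then $W=-[R^2,R_x]$, and (3) is the TE. Put $K(R)=\sum b_jP_j(R)$. Since $[R,W]=K(R)_x$, equation (3) has the LR

$$\Psi_x=i\lambda R\Psi,\qquad \Psi_t=\big(i\lambda^2K(R)+\lambda W\big)\Psi. \tag{4}$$

A *frame* of $R\in H^1_{loc}(\mathbb R;\mathcal O)$ is a map $g\in H^1_{loc}(\mathbb R;G)$ such that $R=g^{-1}Jg$ and the *potential* $Q=g_xg^{-1}$ takes values in $\mathfrak m$. To construct one, choose $g(0)$ with $R(0)=g(0)^{-1}Jg(0)$ and solve

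$$g_x=g\,\Omega,\qquad \Omega=\sum_{j\ne k}\frac{P_j(R)R_xP_k(R)}{a_j-a_k}. \tag{5}$$

Indeed, $\Omega^\dagger=-\Omega$ and $[R,\Omega]=R_x$, so $gRg^{-1}$ is constant. If $\tilde g$ is another frame, then $h=\tilde gg^{-1}\in G_0$, and $h_x=\tilde Qh-hQ$ is both block-diagonal and off-diagonal. So $h$ is constant and $\tilde Q=hQh^{-1}$. In any frame,

$$R_x=g^{-1}[J,Q]g,\qquad W=g^{-1}Ag,\qquad A=A(Q)=[K,\widehat Q]. \tag{6}$$

In particular $|R_x|_R$ is comparable to $|Q|$. We write $\|f\|_{ul}=\sup_y\|f\|_{L^2(y,y+1)}$.

**Definition 1.** A *weak solution* of (3) is a continuous $\mathcal O$-valued function $R(x,t)$ that satisfies (3) in distributions, has $R(\cdot,t)\in H^1_{loc}$, and has $\||R_x|_R\|_{ul}$ bounded on compact time intervals.

Weak solutions belong to the class $\mathcal A$ of functions with $f\in L^\infty_tH^1_x$ and $f_t\in L^\infty_tH^{-1}_x$ locally. Multiplication $H^1\times H^{-1}\to H^{-1}$ is continuous, so mollification in $t$ shows that $\mathcal A$ is an algebra in which the Leibniz rule holds. Bounded subsets of $\mathcal A$ are locally equicontinuous, by interpolation.

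The next lemma shows that the LR can be used at this regularity.

**Lemma 1.** *Let $U$ be continuous and $V\in L^2_{loc}$ on $\mathbb R\times[0,T]$, with $U_t-V_x+[U,V]=0$ in distributions. There is a unique continuous invertible $\Psi$ with $\Psi_x=U\Psi$, $\Psi_t=V\Psi$ and $\Psi(0,0)=I$. The $t$-equation holds on the line $x=y$ for every Lebesgue point $y$ of $x\mapsto V(x,\cdot)\in L^2(0,T)$.*

*Proof.* Outside $[0,T]$, extend $U$ as a constant in $t$ and $V$ by zero. Mollify in $t$. Then $V^\delta_x=U^\delta_t+[U,V]^\delta$, so $V^\delta$ is $H^1_{loc}$ in $x$, and $V^\delta(y,\cdot)\to V(y,\cdot)$ in $L^2$.

Solve $\Psi^\delta_t=V^\delta\Psi^\delta$ on $x=y$ with $\Psi^\delta(y,0)=I$, and then solve $\Psi^\delta_x=U^\delta\Psi^\delta$. These solutions converge locally uniformly to an invertible $\Psi$. Moreover,

$$\partial_x\big((\Psi^\delta)^{-1}(\Psi^\delta_t-V^\delta\Psi^\delta)\big)=(\Psi^\delta)^{-1}\big([U^\delta,V^\delta]-[U,V]^\delta\big)\Psi^\delta\to0\quad\text{in }L^1_{loc},$$

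and the differentiated expression vanishes at $x=y$. Hence $\Psi_t=V\Psi$. Any two solutions differ by a constant right factor, which gives the normalization and the uniqueness. ∎

## 3 The LS system

For $Q$ with values in $\mathfrak m$, put

$$B=\partial_xB_1+B_0,\qquad B_1=-i\widehat A,\qquad B_0=i\widehat{[Q,A]}-i(A\widehat Q)^d. \tag{7}$$

Then $B^\dagger=-B$. The *LS system* is

$$Q_t=B_x-[Q,B]. \tag{8}$$

Since $[Q,A]^d=0$, we have

$$[J,A]=[K,Q],\qquad i[J,B]=A_x-[Q,A]. \tag{9}$$

So (8) has the LR $\Phi_x=(i\lambda J+Q)\Phi$, $\Phi_t=(i\lambda^2K+\lambda A+B)\Phi$. In blocks,

$$B_{jj}=i\sum_{k\neq j}\omega_{jk}Q_{jk}Q_{kj},\qquad B_{jk}=-i\omega_{jk}\partial_xQ_{jk}-i\sum_{l\ne j,k}b[j,l,k]\,Q_{jl}Q_{lk},$$

where $b[j,l,k]$ is the second divided difference of $b$ with respect to $a$. It is symmetric in its three indices, which makes the diagonal part of (8) an identity.

For the TE, put $p=Q_{12}$, $r=Q_{32}$, $w=Q_{13}$. Then (8) couples two matrix short waves to a matrix long wave:

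$$\begin{aligned}
&ip_t+p_{xx}+w_xr+\epsilon_1\epsilon_3ww^*p+2\epsilon_1\epsilon_2pp^*p=0,\\
&ir_t+r_{xx}-\epsilon_1\epsilon_3w^*_xp+\epsilon_1\epsilon_3w^*wr+2\epsilon_2\epsilon_3rr^*r=0,\\
&iw_t-2\epsilon_2\epsilon_3(pr^*)_x+2\epsilon_1\epsilon_2pp^*w-2\epsilon_2\epsilon_3wrr^*=0.
\end{aligned} \tag{10}$$

These products are not defined for $Q\in L^2$. But $B\in H^{-1}_{loc}$ is defined, so we use the LR at $\lambda=0$.

**Definition 2.** A *gauge solution* of (8) is a pair $(Q,g)$ with the following properties. The function $g$ is continuous and $G$-valued, $Q$ is $\mathfrak m$-valued, and $\|Q(t)\|_{ul}$ is bounded on compact time intervals. Further, $g_x=Qg$ for each $t$, and $g_t=B(Q)g$ in distributions.

Such a $g$ lies in $\mathcal A$. It may be multiplied on the right by any constant element of $G$.

**Proposition 1.**

*(a) If $(Q,g)$ is a gauge solution, then $R=g^{-1}Jg$ is a weak solution of (3).*

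*(b) Two gauge solutions with the same $R$ and the same $g(\cdot,0)$ coincide.*

*(c) Suppose that $Q$ is continuous and that $\|Q\|_{ul}+\|Q_x\|_{ul}$ is bounded on compact time intervals. Then $Q$ belongs to a gauge solution if and only if it satisfies (8) in distributions.*

*Proof.* (a) By the Leibniz rule and (9),

$$iR_t=g^{-1}i[J,B]g=g^{-1}(A_x-[Q,A])g=(g^{-1}Ag)_x. \tag{11}$$

(b) We have $\tilde g=h(t)g$ with $h(t)\in G_0$. Thus $B(\tilde Q)=hB(Q)h^{-1}$ and $h_t=B(\tilde Q)h-hB(Q)=0$.

(c) Here $B\in L^\infty_tL^2_{loc}$. In one direction, differentiate $Q=g_xg^{-1}$ in $t$. In the other, apply Lemma 1 with $U=Q$ and $V=B$. ∎

## 4 The linear problem

**Lemma 2.** *Let $\phi\in\mathcal A$ be vector or matrix valued on $[y-L,y+L]\times[0,T]$. Suppose that*

$$\phi_t=\xi_x+\zeta,\qquad |\phi_x|+|\xi|\le\eta|\phi|,\qquad |\zeta|\le\eta^2|\phi|,$$

*where $\|\eta(\cdot,t)\|_{L^2}\le M$. Then $\max|\phi|\le C(M,L,T)\min|\phi|$ on this rectangle.*

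*Proof.* Gronwall's inequality in $x$ gives the claim on each line $t=\text{const}$. Let $\chi\ge0$ be a test function of integral one, and let $f(t)=\int\chi|\phi|^2dx$. Integration by parts gives $|f'|\le C\max_x|\phi|^2\le Cf$. Now apply Gronwall's inequality in $t$. ∎

Consider next the Riccati equation for an off-diagonal matrix $Z$,

$$Z_x=i\lambda[J,Z]+Q+(QZ)^o-Z\Lambda,\qquad \Lambda=(QZ)^d. \tag{12}$$

It says that the substitution $\Phi=m\varphi$, with $m=I+Z$, turns $\Phi_x=(i\lambda J+Q)\Phi$ into the block-diagonal system $\varphi_x=(i\lambda J+\Lambda)\varphi$.

**Lemma 3.** *For each $M$ there is $\kappa_0$ with the following property. Let $Q$ be $\mathfrak m$-valued with $\|Q\|_{ul}\le M$, and let*

$$\lambda\in\mathcal S=\{|\lambda|\ge\kappa_0,\ |\mathrm{Im}\,\lambda|\ge|\lambda|/2\}.$$

*Then (12) has a unique solution with $\|Z\|_\infty\le\frac12$, and the following hold.*

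*(a) For two such potentials, and for $\rho=e^{-\delta|x-y|}$ with $0\le\delta\le1$,*

$$\|Z-\tilde Z\|_\infty\le\frac{C}{|\lambda|^{1/2}}\|Q-\tilde Q\|_{ul},\qquad \|\rho(Z-\tilde Z)\|_2\le\frac C{|\lambda|}\|\rho(Q-\tilde Q)\|_2. \tag{13}$$

*In particular $\|Z\|_\infty\le CM|\lambda|^{-1/2}$ and $\|\lambda Z\|_{ul}\le CM$.*

*(b) If $\lambda_\nu\to\infty$ in $\mathcal S$ and $Q^\nu\to Q$ weakly in $L^2_{loc}$, then $\lambda_\nu Z^\nu\to i\widehat Q$ weakly in $L^2_{loc}$. The same holds for strong convergence.*

*(c) The matrix $\mathcal K(\lambda)=mKm^{-1}$ satisfies $\mathcal K_x=[i\lambda J+Q,\mathcal K]$ and $\mathcal K(\bar\lambda)=\mathcal K(\lambda)^\dagger$.*

*Proof.* On off-diagonal matrices, $\partial_x-i\lambda\,\mathrm{ad}J$ has an inverse $\mathcal T$. It acts on each block by convolution with a one-sided exponential bounded by $e^{-c|\lambda||x|}$, where $c=\frac12\min_{j\neq k}|a_j-a_k|$. For $c|\lambda|\ge4$, the Cauchy–Schwarz and Young inequalities give

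$$\|\mathcal Tf\|_\infty\le C|\lambda|^{-1/2}\|f\|_{ul},\qquad \|\rho\mathcal Tf\|_2\le C|\lambda|^{-1}\|\rho f\|_2.$$

If $|f|\le|Q||f_1|$, then $|\mathcal Tf|^2\le CM^2e^{-c|\lambda||\cdot|}*|f_1|^2$. Hence in that case

$$\|\rho\mathcal Tf\|_2\le CM|\lambda|^{-1/2}\|\rho f_1\|_2.$$

The bounded solutions of (12) are the fixed points of $Z\mapsto\mathcal T(Q+(QZ)^o-Z\Lambda)$. For large $\kappa_0$ this map is a contraction of the ball $\|Z\|_\infty\le\frac12$.

For two potentials, the arguments of $\mathcal T$ differ by at most $C|Q-\tilde Q|+C|Q||Z-\tilde Z|$. The second term is absorbed for large $\kappa_0$. This gives (13) for $\delta>0$, and the case $\delta=0$ follows by monotone convergence.

For (b), the nonlinear terms are bounded by $C|Q|\|Z\|_\infty$, so they contribute $O(|\lambda|^{-1/2})$ to $\lambda Z$ in $L^2_{loc}$. On each block, $\lambda\mathcal T$ is $i/(a_j-a_k)$ times convolution with an approximate identity. This proves (b).

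The equation in (c) holds because $K$ commutes with $i\lambda J+\Lambda$. The matrix $S=m(\bar\lambda)^\dagger m(\lambda)$ satisfies

$$S_x=i\lambda[J,S]-\Lambda(\bar\lambda)^\dagger S-S\Lambda(\lambda).$$

So does its bounded off-diagonal part, which therefore vanishes by the contraction estimate. Thus $S$ commutes with $K$, and $\mathcal K(\bar\lambda)^\dagger=mS^{-1}KSm^{-1}=\mathcal K(\lambda)$. ∎

By uniqueness, $Z$ commutes with translations of $Q$ and with conjugation by $G_0$.

## 5 Uniqueness for the spin equation

**Theorem 1.** *For any signs $\epsilon_j$, two weak solutions of (3) that agree at $t=0$ coincide.*

*Proof.* Time reversal only changes the signs of the $b_j$, so we work on $[0,T]$. Let $R$ be a weak solution. For each $t$ choose a frame $g(\cdot,t)$, and let $\|Q(t)\|_{ul}\le M$. No regularity of $g$ in $t$ is needed.

*Step 1: bounds on the frames.* Put $\theta(R)=\sum\epsilon_jP_j(R)=g^{-1}Hg$, a polynomial in $R$. Since $H\theta=g^*g$, the norm $|\theta|$ is comparable to $|g|^2=|g^{-1}|^2$. By the chain rule in $\mathcal A$,

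$$\theta_x=\theta'(R)[R_x],\qquad \theta_t=\partial_x\big(-i\theta'(R)[W]\big)+i\theta''(R)[R_x,W].$$

By (6), the expressions $\theta'[R_x]$, $\theta'[W]$ and $\theta''[R_x,W]$ have the form $g^{-1}Xg$, with $|X|$ at most $C|Q|$, $C|Q|$ and $C|Q|^2$ respectively. So Lemma 2 applies to $\theta$ with $\eta=C|Q|$.

Apply this to the weak solution $\gamma R\gamma^{-1}$, where $\gamma=g(y,0)$. Its frames are $g\gamma^{-1}$ and its potential is still $Q$. We obtain, uniformly in $y$,

$$\big|\big(g(x,t)g(y,0)^{-1}\big)^{\pm1}\big|\le C(M,L,T)\qquad(|x-y|\le L,\ 0\le t\le T). \tag{14}$$

*Step 2: an invariant splitting.* Let $\Psi$ be the solution of (4) given by Lemma 1. We can integrate (4) in $t$ along a line $x=y$ through a Lebesgue point of $W$, and in $x$ otherwise. Hence $\Psi(x,t,\lambda)$ is entire in $\lambda$, and $|\Psi^{\pm1}|\le Ce^{C|\lambda|^2}$ for fixed $(x,t)$.

Fix $\lambda\in\mathcal S$, with $\kappa_0$ so large that $|a_j-a_k||\mathrm{Im}\,\lambda|>2M$ for $j\ne k$. At time $t$, the vector solutions of $\psi_x=i\lambda R\psi$ are

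$$\psi=g^{-1}m\varphi,\qquad \varphi_x=(i\lambda J+\Lambda)\varphi.$$

Let $F_j(t)$ be the space of those for which $\varphi$ takes values in $E_j$. Since $|\Lambda|\le|Q|$, the size of $P_k\varphi(x)$ is $|P_k\varphi(0)|e^{-a_kx\,\mathrm{Im}\lambda}$, up to a factor between $e^{-M(1+|x|)}$ and $e^{M(1+|x|)}$. Hence every $\psi\in F_j(t)$ satisfies

$$|g\psi(x)|\le C_\psi\,e^{-a_jx\,\mathrm{Im}\lambda+M|x|}. \tag{15}$$

Conversely, if (15) holds on a set of points $x$ that is unbounded in both directions, then $\psi\in F_j(t)$.

Let $\psi=\Psi\psi_0$ with $\psi_0\in\mathbb C^N$ and $\psi(\cdot,0)\in F_j(0)$. Every unit interval contains a Lebesgue point $y$ of $W$ with $\int_0^T|Q(y,t)|^2dt\le TM^2$. Conjugate the $t$-equation at $y$ by $g(y,0)$. By (14), its coefficient then has $L^1(0,T)$ norm at most $C(\lambda)$, independently of $y$. So $|g\psi|(y,t)\le C(\lambda)|g\psi|(y,0)$ at all these points, and therefore $\psi(\cdot,t)\in F_j(t)$.

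*Step 3: a bound uniform in $\lambda$.* For such a $\psi\neq0$, put $\phi=e^{-i\lambda a_jx-i\lambda^2b_jt}\psi$. We claim that, on $[-L,L]\times[0,T]$,

$$C^{-1}|\psi_0|\le|\phi(x,t)|\le C|\psi_0|, \tag{16}$$

with $C$ independent of $\lambda\in\mathcal S$.

On this rectangle $R$ and $g^{\pm1}$ are bounded. We have $\phi_x=i\lambda(R-a_j)\phi$, and $(J-a_j)m\varphi=(J-a_j)Z\varphi$ for $\varphi\in E_j$. Hence $|\phi_x|\le C|\lambda Z||\phi|$. By Lemma 3(a), $|\phi_x|/|\phi|$ is bounded in $L^2(-L,L)$, uniformly in $t$ and $\lambda$.

Put $\Gamma=\sum_{k\ne j}\omega_{kj}P_k(R)$. Then

$$K(R)-b_j=\Gamma(R-a_j)^2,\qquad (W-\Gamma R_x)P_j(R)=0.$$

Since $\phi_{xx}=i\lambda R_x\phi-\lambda^2(R-a_j)^2\phi$, the $t$-equation becomes

$$\phi_t=-i\Gamma\phi_{xx}+(W-\Gamma R_x)\,\lambda\big(I-P_j(R)\big)\phi.$$

Now $|\lambda(I-P_j(R))\phi|\le C|\phi_x|$. Thus $\phi_t=(-i\Gamma\phi_x)_x+\zeta$ with $|\zeta|\le C|R_x||\phi_x|$. Lemma 2, with $\eta=C(|R_x|+|\phi_x|/|\phi|)$, proves (16).

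*Step 4: conclusion.* Let $\tilde R$ be a second solution with the same initial value, and take $M$ and $\kappa_0$ common to both. The spaces $F_j(0)$ are the same for the two solutions.

Fix $(x,t)$ and put $\Xi(\lambda)=\Psi\tilde\Psi^{-1}$. It sends $\tilde\Psi\psi_0$ to $\Psi\psi_0$. By Step 2 and a dimension count, the vectors $\tilde\Psi\psi_0$ that come from $F_j(0)$ fill the subspace $\tilde g^{-1}\tilde mE_j$. By (16) for both solutions, $\Xi$ is bounded on this subspace, uniformly in $\lambda\in\mathcal S$. The projections $\tilde g^{-1}\tilde mP_j\tilde m^{-1}\tilde g$ are also uniformly bounded. So $\Xi$ is bounded on $\mathcal S$.

The function $\Xi$ is entire of order at most two. Apart from a disc, the complement of $\mathcal S$ consists of two sectors of opening $\pi/3<\pi/2$. By the Phragmén–Lindelöf and Liouville theorems, $\Xi$ is constant. Since $\Xi(0)=I$, we get $\Psi=\tilde\Psi$, and so $R=\tilde R$. ∎

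## 6 Gauge equivalence between the spin equation and the LS system

In this section and the next we assume:

**(C)** The sequence $\epsilon_1,\dots,\epsilon_n$ changes sign at most once.

Put $d_j=a_j$ if $\epsilon_j=\epsilon_1$, and $d_j=a_j+(a_1-a_n+1)$ otherwise. Let $D=\sum d_jP_j$. By (C), the energy density

$$e(Q)=-\mathrm{tr}\big(Q[D,\widehat Q]\big)=\sum_{j\ne k}w_{jk}|Q_{jk}|^2,\qquad w_{jk}=\epsilon_j\epsilon_k\frac{d_j-d_k}{a_j-a_k}, \tag{17}$$

has all $w_{jk}>0$. We treat three phase spaces $\mathcal X$ of $\mathfrak m$-valued potentials together.

- **(L)** $\mathcal X=L^2(\mathbb R)$, with energy $E=\int e(Q)\,dx$.
- **(P)** Fix $\ell>0$. Then $\mathcal X$ consists of the $Q\in L^2_{loc}$ such that $Q(x+\ell)=hQ(x)h^{-1}$ for some $h\in G_0$. It has the $L^2_{loc}$ topology, and $E=\int_0^\ell e(Q)\,dx$.
- **(N)** Take the TE with $N=3$ and $H=I$. Let $\Theta$ be the permutation matrix exchanging the indices 1 and 3. Fix $u_\infty\in\mathbb R$, and let $Q_\infty$ have entries $iu_\infty$ in positions $13$ and $31$, and zeros elsewhere. Then $\mathcal X=\{Q\in Q_\infty+L^2(\mathbb R):\Theta Q\Theta=Q\}$ and $E=\int|Q-Q_\infty|^2dx$.

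In the first two cases put $Q_\infty=0$. In all cases, a bound on $E$ gives a bound on $\|Q\|_{ul}$. If $Q$ and $hQh^{-1}$ both lie in $\mathcal X$, with $h\in G_0$, they have the same energy. We shall also use the following property of Hilbert norms; in case (P) it also uses the compactness of $G_0$.

**(∗)** Let $Q^\nu\in\mathcal X$, $E(Q^\nu)\to E_*<\infty$, and $Q^\nu\to Q$ weakly in $L^2_{loc}$. Then $Q\in\mathcal X$ and $E(Q)\le E_*$. If equality holds, then $Q^\nu\to Q$ in $\mathcal X$.

The spin phase spaces $\mathcal R\subset H^1_{loc}(\mathbb R;\mathcal O)$ are as follows. In case (L) we require $\int|R_x|_R^2dx<\infty$. Convergence means convergence in $H^1_{loc}$ together with convergence of this integral. In case (P) we require $R(x+\ell)=\gamma^{-1}R(x)\gamma$ for some $\gamma\in G$, and we use the $H^1_{loc}$ topology. This includes all periodic spin fields.

**Theorem 2.** *Assume (C).*

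*(a) For every $Q_0\in\mathcal X$ and $g_0(0)\in G$, there is a unique gauge solution $(Q,g)$ on $\mathbb R^2$ with $Q(\cdot,0)=Q_0$ and $g(0,0)=g_0(0)$. It satisfies $Q\in C(\mathbb R;\mathcal X)$ and conserves $E$. The pair $(Q(t),g(0,t))\in\mathcal X\times G$ depends continuously on the data, uniformly on bounded time intervals.*

*(b) In cases (L) and (P), the map $(Q,g(0))\mapsto g^{-1}Jg$ induces a homeomorphism*

$$(\mathcal X\times G)/G_0\to\mathcal R,$$

*where $h\in G_0$ acts by $(Q,g(0))\mapsto(hQh^{-1},hg(0))$. For every $R_0\in\mathcal R$, equation (3) has exactly one weak solution. It is global, lies in $C(\mathbb R;\mathcal R)$, depends continuously on $R_0$, and is the image of the gauge solution. Periodic spin fields stay periodic.*

*Proof.* Uniqueness follows from Theorem 1 and Proposition 1. Choose $M$ so that $\|Q\|_{ul}<M$ whenever $E(Q)\le E(Q_0)+1$.

*Step 1: approximating flows.* For $\kappa\ge\kappa_0(M)$, the four roots of $\mu^4=-\kappa^4$ lie in $\mathcal S$. Put

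$$\mathcal K_s=\tfrac14\sum_{\mu^4=-\kappa^4}\mu^s\mathcal K(\mu)\quad(s=1,2,3),\qquad A^\kappa=i\mathcal K_1,\qquad B^\kappa=i\mathcal K_2.$$

Since $\sum\mu^s=0$, we may replace $\mathcal K(\mu)$ by $\mathcal K(\mu)-K$ in these sums. By Lemma 3(c), $\mathcal K_s^\dagger=\mathcal K_s$ and

$$i[J,B^\kappa]=A^\kappa_x-[Q,A^\kappa],\qquad B^\kappa_x-[Q,B^\kappa]=-[J,\mathcal K_3]. \tag{18}$$

Consider the equation

$$Q_t=-[J,\mathcal K_3(Q)]. \tag{19}$$

Its right side takes values in $\mathfrak m$. In case (P) it has the same twisted periodicity as $Q$, so we fix $h$ and work in the corresponding Hilbert space.

In case (N), $J$ and $Q_\infty$ commute with $K$. Hence so does $Z(Q_\infty)$, and $\mathcal K(Q_\infty)=K$. Also $\Theta J\Theta=-J$, so for $Q\in\mathcal X$ uniqueness in Lemma 3 gives $\mathcal K(-\mu)=\Theta\mathcal K(\mu)\Theta$. Thus the right side of (19) commutes with $\Theta$.

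By (13), in all three cases (19) is an ordinary differential equation in $\mathcal X$ with a Lipschitz right side on $\{\|Q\|_{ul}<M\}$.

*Step 2: conservation of energy for (19).* If $Q_t=[J,Y]$, then (17) gives $\partial_te(Q)=2\,\mathrm{tr}(D[Q,Y])$. By Lemma 3(c), $\mathrm{tr}(D[Q,\mathcal K])=\partial_x\mathrm{tr}(D\mathcal K)$. Hence

$$\partial_te(Q)=-2\,\partial_x\mathrm{tr}(D\mathcal K_3).$$

In case (N) we also have $|Q-Q_\infty|^2=e(Q)+2iu_\infty\mathrm{tr}(\Theta Q)+2u_\infty^2$. Since $\Theta$ commutes with $Q$, equation (18) gives $\partial_t\mathrm{tr}(\Theta Q)=\partial_x\mathrm{tr}(\Theta B^\kappa)$.

The fluxes are periodic in case (P). In the other cases they lie in $H^1(\mathbb R)$, by (13) and Lemma 3(c). So $E$ is conserved, and (19) has a global solution $Q^\kappa$ with initial value $Q_0$.

Solve $g^\kappa_t=B^\kappa g^\kappa$ on $x=0$ with initial value $g_0(0)$, and then solve $g^\kappa_x=Q^\kappa g^\kappa$. By (18) and (19), the function $g^\kappa_t-B^\kappa g^\kappa$ solves the same $x$-equation. It vanishes at $x=0$, hence everywhere. As in (11), the field $R^\kappa=(g^\kappa)^{-1}Jg^\kappa$ satisfies

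$$iR^\kappa_t=\big((g^\kappa)^{-1}A^\kappa g^\kappa\big)_x. \tag{20}$$

*Step 3: compactness.* By (18), $B^\kappa=\partial_xB_1^\kappa+B_0^\kappa$, where

$$B_1^\kappa=-i\widehat{A^\kappa},\qquad B_0^\kappa=i\widehat{[Q,A^\kappa]}+(B^\kappa)^d.$$

From $m^{-1}=I-Zm^{-1}$ we get

$$\mu(\mathcal K-K)=[\mu Z,K]m^{-1},\qquad \mu^2(\mathcal K-K)^d=-\big([\mu Z,K]\,\mu Z\,m^{-1}\big)^d.$$

Lemma 3 now gives three facts.

1. $A^\kappa$ and $B_1^\kappa$ are bounded in $L^2$, and $B_0^\kappa$ in $L^1$, on unit intervals, uniformly in $\kappa$.
2. If the potentials converge weakly in $L^2_{loc}$ to $Q$ as $\kappa\to\infty$, then $A^\kappa\to A(Q)$ weakly.
3. If they converge strongly, then $B_1^\kappa\to B_1(Q)$ in $L^2_{loc}$ and $B_0^\kappa\to B_0(Q)$ in $L^1_{loc}$.

Let $(Q^\nu,g^\nu)$ be either a sequence of the above solutions with $\kappa\to\infty$, or a sequence of gauge solutions. Assume that $\|Q^\nu(t)\|_{ul}\le M$ and that $g^\nu(0,0)$ converges. For gauge solutions the analogues of the three facts follow directly from (7).

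We have $g^\nu_t=(B_1^\nu g^\nu)_x+(B_0^\nu-B_1^\nu Q^\nu)g^\nu$. So Lemma 2 bounds $g^\nu$ locally, and then $g^\nu$ is bounded in $\mathcal A$. Along a subsequence, $g^\nu\to g$ locally uniformly. Consequently

$$Q^\nu(t_\nu)\to Q(t):=g_xg^{-1}\quad\text{weakly in }L^2_{loc},\quad\text{whenever }t_\nu\to t.$$

By fact 2 we can pass to the limit in (20), or in (11). So $R=g^{-1}Jg$ is a weak solution. If $Q^\nu(t)\to Q(t)$ strongly in $L^2_{loc}$ for every $t$, then fact 3 and dominated convergence show that $(Q,g)$ is a gauge solution.

*Step 4: existence.* Apply Step 3 to $(Q^\kappa,g^\kappa)$. By (∗), $Q(t)\in\mathcal X$ and $E(Q(t))\le E(Q_0)$ for all $t$.

Repeat the construction starting from $(Q(t_1),g(0,t_1))$ at time $t_1$. This gives a weak solution $R'$ with $R'(t_1)=R(t_1)$ and $E(Q'(0))\le E(Q(t_1))$. By Theorem 1, $R'=R$. So $Q'(0)$ is $G_0$-conjugate to $Q_0$, and $E(Q_0)\le E(Q(t_1))$.

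Thus $E$ is conserved. By (∗), $Q^\kappa(t)\to Q(t)$ in $\mathcal X$ for every $t$, so $(Q,g)$ is a gauge solution. The map $t\mapsto Q(t)$ is weakly continuous with constant energy, hence continuous by (∗).

*Step 5: continuous dependence.* Let the data of the gauge solutions $(Q^\nu,g^\nu)$ converge to those of $(Q,g)$. Let $(Q',g')$ be a subsequential limit from Step 3. By Theorem 1, its spin field is that of $(Q,g)$. Hence

$$E(Q'(t))=E(Q_0)=\lim E(Q^\nu(t_\nu)).$$

By (∗), $Q^\nu(t_\nu)\to Q'(t)$ in $\mathcal X$ whenever $t_\nu\to t$. So $(Q',g')$ is a gauge solution, and it equals $(Q,g)$ by uniqueness. This holds for every subsequence, which proves (a).

*Step 6: the homeomorphism.* By Section 2, each spin field has a frame, unique up to $G_0$. In case (L), $\int|R_x|_R^2dx=\|[J,Q]\|_2^2$. In case (P), the condition on $R$ is equivalent to $g(x+\ell)=hg(x)\gamma$ for some $h\in G_0$, and hence to the condition on $Q$. So the map in (b) is a bijection.

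It is continuous because $g\in H^1_{loc}$ depends continuously on $(Q,g(0))$. Conversely, let $R^\nu\to R$ in $\mathcal R$. A local section of $G\to\mathcal O$ lets us choose $g^\nu(0)\to g(0)$. Then (5) gives $Q^\nu\to Q$ in $L^2_{loc}$. In case (L), convergence of $\|[J,Q^\nu]\|_2$ improves this to convergence in $L^2$.

The remaining assertions follow from (a), Proposition 1(a) and Theorem 1. ∎

## 7 Integrals of motion and higher regularity

In case (P), $H^k$ means $H^k_{loc}$, with the norm taken over one period.

**Theorem 3.** *Assume (C), and let $k\ge1$ be an integer. If $Q_0\in\mathcal X$ and $Q_0-Q_\infty\in H^k$, then $\sup_{t\in\mathbb R}\|Q(t)-Q_\infty\|_{H^k}$ is bounded in terms of $\|Q_0-Q_\infty\|_{H^k}$.*

*Proof.* By mollification and Theorem 2, we may assume that $Q_0-Q_\infty$ lies in every $H^s$. By (12) and (13), the map $Q-Q_\infty\mapsto Z(Q)-Z(Q_\infty)$ is continuous from $H^s$ to $H^{s+1}$ for integers $s\ge0$. So, by induction, $Q^\kappa-Q_\infty\in C^1(\mathbb R;H^s)$ for every $s$. It suffices to bound $Q^\kappa$ uniformly in $\kappa$ and $t$.

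Equation (12) has a formal solution $Z=\sum_{s\ge1}\lambda^{-s}Z_s$. Each $Z_s$ is a differential polynomial of weight $s$, where $Q$ and $\partial_x$ have weight one. The linear part of $Z_{2k+1}$ has blocks $i(-1)^k(a_j-a_l)^{-2k-1}\partial_x^{2k}Q_{jl}$.

By Lemma 3(c), equation (19) is the zero-curvature condition for $i\lambda J+Q$ and

$$V^\kappa=\frac i4\sum_{\mu^4=-\kappa^4}\frac{\mu^3}{\mu-\lambda}\,\mathcal K(\mu).$$

Expand $V^\kappa$ in powers of $1/\lambda$ and apply the formal gauge transformation $m=I+Z$. The first matrix becomes $i\lambda J+\Lambda$, which commutes with $D$. Taking the trace of the zero-curvature condition against $D$ gives

$$\partial_t\mathrm{tr}(D\Lambda)=\partial_x\mathrm{tr}\big(Dm^{-1}(V^\kappa m-m_t)\big).$$

So $-2i\,\mathrm{tr}(DQZ_{2k+1})$ is a conserved density. Its flux is periodic, or has equal limits at $\pm\infty$. Its quadratic part integrates to

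$$\sum_{j\ne l}w_{jl}(a_j-a_l)^{-2k}\|\partial_x^kQ_{jl}\|_2^2,$$

which is coercive by (17).

In case (N), expand the density in powers of $Q-Q_\infty$ and discard the constant and linear terms. This is allowed for the following reason. The linear terms are invariant under conjugation by $\mathrm{diag}(1,e^{i\vartheta},1)$. They are therefore combinations of $\mathrm{tr}(\Theta(Q-Q_\infty))$ and its derivatives, which are themselves conserved densities.

Every remaining term has $s\ge2$ factors $Q-Q_\infty$ and $\sigma\le2k-1$ derivatives, with $s+\sigma\le2k+2$. Integrate by parts until no factor has more than $k$ derivatives. Estimate the two factors of highest order in $L^2$ and the others in $L^\infty$. The Gagliardo–Nirenberg inequalities bound the integral by

$$C(E)\,\|Q-Q_\infty\|_{H^k}^{(\sigma+s/2-1)/k}.$$

The exponent is less than 2, so the quadratic part dominates. ∎

By Proposition 1(c), smooth data thus give global classical solutions of (8). The flow of Theorem 2 is the unique continuous extension of the classical flow.

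The space $L^2$ cannot be lowered in the periodic case. For $r=w=0$ and scalar $p$, the system (10) is the cubic NLSE. Molinet [22] proved that its flow map at any time $t\ne0$ is discontinuous in $H^s(\mathbb T)$ for every $s<0$.

## 8 Blow-up for alternating signs

Condition (C) fails exactly when there are indices $j<k<l$ with $\epsilon_j=\epsilon_l=-\epsilon_k$. For such a triple, define $\vartheta\in(0,1)$ and $\Delta$ by

$$a_k=\vartheta a_j+(1-\vartheta)a_l,\qquad \Delta=\vartheta b_j+(1-\vartheta)b_l-b_k.$$

For the TE, $\Delta=-1$.

**Theorem 4.** *Suppose that some alternating triple has $\Delta\ne0$. Let $0\le s<\frac12$ and $\delta>0$. There are a Schwartz potential $Q_0$ with $\|Q_0\|_{H^s}<\delta$ and a time $T<\delta$ with the following property. The corresponding solution $R$ of (3) is smooth on $\mathbb R\times[0,T)$ and unbounded near a point $(x_*,T)$. For these data, (3) has no weak solution on $[0,T]$, and (8) has no gauge solution on $[0,T]$.*

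*Proof.* Let $\mu=\xi+i\eta$ with $\eta>0$ and $\xi\Delta>0$. Choose unit vectors $e_j,e_k,e_l$ in $E_j,E_k,E_l$, and put

$$z=e^{i\mu Jx+i\mu^2Kt}(e_j+e_k+e_l),\qquad \Pi=\frac{zz^*H}{z^*Hz},\qquad \chi(\lambda)=I+\frac{\bar\mu-\mu}{\lambda-\bar\mu}\,\Pi.$$

Where $z^*Hz\neq0$, we have $\Pi^2=\Pi=\Pi^\dagger$ and $\chi(\bar\lambda)^\dagger=\chi(\lambda)^{-1}$. Consider

$$U=(\chi_x+i\lambda\chi J)\chi^{-1},\qquad V=(\chi_t+i\lambda^2\chi K)\chi^{-1}.$$

The residue of $U$ at $\lambda=\mu$ is a multiple of $(-\Pi_x+(I-\Pi)i\mu J)\Pi$. It vanishes, as one sees by differentiating $\Pi z=z$. The same argument applies to $V$, and the residues at $\bar\mu$ vanish by symmetry. Expansion at infinity gives

$$U=i\lambda J+Q,\qquad Q=2\eta[\Pi,J],\qquad V=i\lambda^2K+\lambda A(Q)+V_0.$$

So $g=\chi(0)\in G$ satisfies $g_x=Qg$ and $g_t=V_0g$. The zero-curvature condition gives $i[J,V_0]=A_x-[Q,A]$. By (11), $R=g^{-1}Jg$ solves (3).

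Let $X=|P_jz|^2/|P_kz|^2$ and $Y=|P_lz|^2/|P_kz|^2$. Then

$$|\Pi|=\frac{X+Y+1}{|X+Y-1|},\qquad X^\vartheta Y^{1-\vartheta}=e^{-4\xi\eta\Delta t}.$$

The ratio $X/Y$ takes every positive value as $x$ varies. So the weighted inequality of arithmetic and geometric means gives

$$\min_x(X+Y)=c_\vartheta\,e^{-4\xi\eta\Delta t},\qquad c_\vartheta=\vartheta^{-\vartheta}(1-\vartheta)^{\vartheta-1}>1.$$

Put $T=(\log c_\vartheta)/(4\xi\eta\Delta)$. On compact subintervals of $[0,T)$, the matrix $\Pi$ is smooth and bounded, so $R$ is a weak solution there. At some point $(x_*,T)$ we have $X+Y=1$. Near it, $g=I+(\mu/\bar\mu-1)\Pi$ is unbounded. Since $g^*g=H\theta(R)$ is a polynomial in $R$, the field $R$ is unbounded as well. Theorem 1 and Proposition 1(a) exclude any solution on $[0,T]$.

Finally, each entry of $Q_0$ has the form $\eta\,e^{ic\xi x}F(\eta x)$, where $c$ is a constant and $F$ is a fixed Schwartz function. Hence $\|Q_0\|_{H^s}\le C\eta^{1/2}|\xi|^s$ for $\eta\le1\le|\xi|$. Take $\eta=|\xi|^{-\sigma}$ with $2s<\sigma<1$, and let $|\xi|\to\infty$. Both this norm and $T$ tend to zero. ∎

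Suppose that no three of the points $(a_j,b_j)$ are collinear, as is the case for the TE. Theorems 2 and 4 then show that (C) is necessary and sufficient for finite-energy well-posedness on the line.

## 9 The TE and its relation with the Newell equation and the YONE

Take the TE with $N=3$ and $H=I$. The condition $\Theta Q\Theta=Q$ means that $r=p$ and $w=iu$ with $u$ real. Then (10) becomes the Newell equation

$$ip_t+p_{xx}+(iu_x+u^2+2|p|^2)p=0,\qquad u_t+2(|p|^2)_x=0. \tag{21}$$

For $\alpha<0$, the YONE is transformed into (21) by the known substitution (see [14])

$$p=|\alpha|^{1/2}e^{i\beta^2t/(4\alpha^2)}q,\qquad u=\alpha v-\frac{\beta}{2\alpha}. \tag{22}$$

We call $(q,v)$ a gauge solution of the YONE if the resulting $Q$ belongs to a gauge solution of (8). For $\beta\ne0$, the associated spin field differs from the one in [1]. It is Hermitian, and the long wave $u$ has a nonzero background.

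**Corollary 1.** *Let $\alpha<0$ and $\beta\in\mathbb R$. On the line and on the circle, the YONE has a unique global gauge solution for all data in $L^2\times L^2$. It is continuous in time and in the data, and it conserves $2\|q\|_2^2+|\alpha|\|v\|_2^2$. For data in $H^k\times H^k$, with $k\ge1$ an integer, it is bounded in that space for all time. It is then the only distributional solution of (1) that is bounded in $H^1\times H^1$ on compact time intervals.*

*Up to constant conjugation, the associated spin fields are exactly the weak solutions of the TE with $R(0,0)=J$ and $\Theta R\Theta=-R$ whose initial potential, in the frame with $g(0)=I$, has the boundary behaviour given by (22).*

*Proof.* On the line, apply Theorems 2 and 3 in case (N), with $u_\infty=-\beta/(2\alpha)$. Here $E=4|\alpha|\|q\|_2^2+2\alpha^2\|v\|_2^2$.

On the circle, apply them in case (P). The map $(Q,g)\mapsto(\Theta Q\Theta,\Theta g\Theta)$ and translation by a period both send gauge solutions to gauge solutions. So uniqueness preserves the reduction and the periodicity. The integral of $u$ is conserved for smooth solutions, and hence for all solutions. Together with $E$, it gives the stated conservation law. The assertion about distributional solutions follows from Proposition 1(c).

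Finally, $g\mapsto\Theta g\Theta$ sends frames of $R$ to frames of $-\Theta R\Theta$. If $g(0)=I$, the conditions $\Theta R\Theta=-R$, $\Theta g\Theta=g$ and $\Theta Q\Theta=Q$ are therefore equivalent. They persist in time by uniqueness. ∎

For $\alpha>0$, the substitution (22) leads to (10) with signs $(+,-,+)$. So gauge solutions of the YONE are unique in that case too.

## 10 Conclusions

At finite energy, the TE and the LS system (10) are the same dynamical system, for every matrix size, provided that the three signs do not alternate. Both are then globally well-posed for large data, and every weak solution of the spin equation with such data comes from a solution of the LS system. When the signs alternate, uniqueness remains true, but on the line there is no uniform existence time even for small data. The same proofs apply to any number of eigenvalues, and they give the global $L^2$ flow of the Newell equation (21) and of the YONE with $\alpha<0$.

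We have not treated Hermitian forms that are indefinite on an eigenspace, nor existence for the YONE with $\alpha\ge0$. For alternating signs, we also leave open the periodic problem and the case in which $\Delta=0$ for every alternating triple.
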